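\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}
\declaretheorem[name=Problem,style=definition]{problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\sur}{\operatorname{sur}}

\title{Local Density from a Constant Number of Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local density $\rho^*(v)$ refines the maximum subgraph density of a graph to a value at every vertex. Christiansen, van der Hoog and Rotenberg showed that the $O(\eps^{-2}\log^2 n)$-hop neighbourhood of $v$ determines $\rho^*(v)$ up to a factor $1+\eps$. Such a neighbourhood is often the entire graph.

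We show that in every graph, a constant amount of information suffices at almost every vertex. Our algorithm is given a vertex and makes $(\eps\delta)^{-O(\eps^{-1}\log\eps^{-1})}$ degree and neighbour queries. Its answer is a $(1+\eps)$-approximation of the local density, except at an expected $\delta$-fraction of the vertices. The bound does not depend on the size, the degrees, the density or the edge weights of the graph. A deterministic distributed version takes $O(\eps^{-1}\log\frac1{\eps\delta})$ rounds, which is optimal for $\delta\le\eps$.

As a consequence we answer two questions of Eden, Levi and Ron on testing whether a graph of unbounded degree has arboricity at most $\alpha$. Their tester is quasi-polynomial in the distance parameter and loses a factor of more than $2$ in $\alpha$. We give a tester that is polynomial in the distance parameter. We also show that the loss in $\alpha$ can be removed entirely: given random edges, the distance to arboricity $\alpha$ can be estimated to within $\delta$ with a number of queries that depends only on $\delta$.
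\end{abstract}

\section{Introduction}

The maximum subgraph density and the arboricity describe a graph by its densest part. The \emph{local density} $\rho^*(v)$ of Danisch, Chan and Sozio~\cite{DCS} describes every part. It is the load of $v$ when the edges are shared between their endpoints as evenly as possible. Christiansen, van der Hoog and Rotenberg~\cite{CHR} proved that this measure deserves its name: although it is defined by a global optimisation problem, a vertex can $(1+\eps)$-approximate it in $O(\eps^{-2}\log^2 n)$ rounds of the LOCAL model.

This guarantee still depends on the size of the whole graph. Moreover, in a network of small diameter it allows a vertex to read the entire input. We ask how much of the graph one really has to see in order to learn the local density of a vertex. Some vertices must see a lot, since a small clique can be hidden among the neighbours of a hub. We prove that in every graph such vertices are rare. There are three obstacles.

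$1)$ Degrees are unbounded. The few edges that determine $\rho^*(v)$ may be hidden among many that do not, and the same holds again at each neighbour of $v$.

$2)$ One graph contains densities of many magnitudes, and we want a multiplicative guarantee at all of them.

$3)$ Optimisation methods usually control an average error. If one deduces from this that only a $\delta$-fraction of the vertices have error above $\eps$, the number of iterations grows like $1/\delta$, and the number of queries is exponential in $1/\delta$. Peeling algorithms need only $O(\log\frac1\delta)$ iterations, but they lose a factor $2$.

\subsection{Local density at almost every vertex}

Our results fall into four groups, each with its own section. Table~\ref{tab} compares them with earlier work.

\subparagraph{A: Conceptual results for local density.}
We study a process in which vertices raise prices, with momentum, in order to push load to their neighbours. For a threshold $\tau$, the prices separate the vertices of local density above $(1+\eps)\tau$ from those below $(1-\eps)\tau$. We prove that the number of exceptions decays like $e^{-\Omega(\eps t)}$ after $t$ steps, once the vertices of extreme degree are set aside. This remains true when each vertex sees only a noisy estimate of its load.

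\subparagraph{B: Results for sublinear algorithms.}
Our main result is that $(\eps\delta)^{-O(\eps^{-1}\log\eps^{-1})}$ queries give a $(1+\eps)$-approximation of $\rho^*(v)$ for all but a $\delta$-fraction of the vertices of any weighted graph. For fixed $\eps$ this is polynomial in $1/\delta$, and $\Omega(1/\delta)$ queries are necessary. The dependence on $1/\eps$ is exponential; we do not prove a matching lower bound for it.

\subparagraph{C: Results in LOCAL and CONGEST.}
The same guarantee takes $O(\eps^{-1}\log\frac1{\eps\delta})$ deterministic rounds, without any knowledge of the graph, and $\Omega(\eps^{-1}\log\frac1\delta)$ rounds are necessary. The extreme case $\delta<1/n$ shows that the $O(\eps^{-2}\log^2 n)$ bound is not tight, which was left open in~\cite{CHR}.

\subparagraph{D: Results in property testing.}
Eden, Levi and Ron~\cite{ELR} distinguish graphs that are $\delta$-close to arboricity $\alpha$ from graphs that are $20\delta$-far from arboricity $3\alpha$. They ask whether their quasi-polynomial dependence on $1/\delta$ can be made polynomial. They also note that $3$ can be lowered to any constant above $2$, and leave open whether one can go below $2$. We answer both questions positively. The factor can be $1$.

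\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
Model & Guarantee & Rounds or queries & Source\\\hline
LOCAL & $\rho^*(v)$ within $2+\eps$, every $v$ & $O(\eps^{-1}\log n)$ & \cite{CSS}\\
 & $\rho^*(v)$ within $1+\eps$, every $v$ & $O(\eps^{-2}\log^2 n)$ & \cite{CHR}\\
 & $\rho^*(v)$ within $1+\eps$, all but $\delta n$ & $O(\eps^{-1}\log\frac1{\eps\delta})$ & \textbf{Thm.~\ref{thm:local}}\\\hline
Queries & $\rho^*(v)$ within $1+\eps$, all but $\delta n$ & $(\eps\delta)^{-O(\eps^{-1}\log\eps^{-1})}$ & \textbf{Thm.~\ref{thm:query}}\\\hline
Testing & arboricity $\alpha$ versus $3\alpha$ & $\delta^{-O(\log\delta^{-1})}$ & \cite{ELR}\\
 & arboricity $\alpha$ versus $\lceil(1+\eps)\alpha+\frac12\rceil$ & $\poly(1/\delta)$ for fixed $\eps$ & \textbf{Thm.~\ref{thm:test}}\\
 & arboricity $\alpha$ versus $\alpha$ & $\exp(O(\delta^{-1}\log^2\delta^{-1}))$ & \textbf{Thm.~\ref{thm:nogap}}
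\end{tabular}
\caption{Earlier and new bounds. All three testers are listed with access to random edges.}
\label{tab}
\end{table}

\section{Preliminaries and related work}

Let $G=(V,E)$ be an undirected graph with $n$ vertices and positive edge weights $w(e)$ of total weight $m$. Parallel edges count as one edge with the sum of their weights. We write $d(v)$ for the weighted degree of $v$, $e(S)$ for the weight of the edges inside $S\subseteq V$, and $a^+=\max\{a,0\}$. Throughout, $0<\eps,\delta\le\frac12$.

A \emph{fractional orientation} splits the weight of each edge between its endpoints. We say that an endpoint \emph{carries} its part, and the \emph{out-degree} of a vertex is the total weight that it carries. The orientation is \emph{locally fair} if $u$ carries a positive part of an edge $uv$ only when the out-degree of $u$ is at most that of $v$. The reader may take the following as the definition of local density.

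\begin{theorem}[\cite{CHR}, building on \cite{DCS}]
Every weighted graph has a locally fair orientation. In every such orientation, each vertex $v$ has out-degree $\rho^*(v)$. Moreover, $\max_v\rho^*(v)=\max_{S\neq\emptyset}e(S)/|S|$.
\end{theorem}

We fix one such orientation and call it the \emph{fair orientation}. For an edge $uv$, let $\rho^*(uv)=\min\{\rho^*(u),\rho^*(v)\}$. An edge $e$ is carried only by endpoints of local density $\rho^*(e)$. This gives three facts.
\begin{itemize}
\item[(F1)] If $v$ is not isolated, then $0<\rho^*(v)\le d(v)$.
\item[(F2)] Let $S=\{v:\rho^*(v)\le r\}$. Every edge that meets $S$ is carried entirely by $S$. Hence these edges have total weight $\sum_{v\in S}\rho^*(v)$, and $\sum_{v\in S}d(v)\le2\sum_{v\in S}\rho^*(v)$.
\item[(F3)] For $a>0$, the \emph{excess} $\ex_a(G):=\max_{S\subseteq V}(e(S)-a|S|)$ satisfies
\[
\ex_a(G)=\sum_{v}(\rho^*(v)-a)^+=\sum_{e}w(e)\bigl(1-a/\rho^*(e)\bigr)^+ .
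\]
\end{itemize}
For (F3), note that $e(S)\le\sum_{v\in S}\rho^*(v)$ for every $S$, with equality for $S=\{v:\rho^*(v)>a\}$.

\begin{problem}\label{prob}
Given $(G,\eps,\delta)$, assign a possibly random value $\hat\rho(v)$ to each vertex, and let $\hat\rho(uv)=\min\{\hat\rho(u),\hat\rho(v)\}$ for each edge. A vertex or edge $z$ is \emph{bad} unless
\[
(1+\eps)^{-1}\rho^*(z)\le\hat\rho(z)\le(1+\eps)\rho^*(z).
\]
The expected number of bad vertices must be at most $\delta n$, and the expected weight of the bad edges must be at most $\delta m$.
\end{problem}

\subsection{Density in sublinear algorithms}

A \emph{degree query} at $v$ returns $d(v)$. A \emph{neighbour query} at $v$ returns a neighbour $u$ with probability $w(uv)/d(v)$. For unit weights, this is one access to a random position of the adjacency list. We count only queries.

For a simple unit-weight graph and an integer $\alpha\ge1$, let $\dist_\alpha(G)$ be the least number of edges whose removal leaves a union of $\alpha$ forests. The graph is \emph{$\delta$-close} to arboricity $\alpha$ if $\dist_\alpha(G)\le\delta m$, and \emph{$\delta$-far} otherwise.

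\subparagraph{Related work.}
Approximating the arboricity $\alpha$ itself within a constant factor takes $\tilde\Theta(n/\alpha)$ queries; see \cite{EMR,DGP}. The tester of Eden, Levi and Ron~\cite{ELR} simulates the peeling algorithm of Barenboim and Elkin~\cite{BE} by recursive sampling. It uses $\tilde O(n/(\delta\sqrt m))+\delta^{-O(\log\delta^{-1})}$ queries in expectation. The first term pays for sampling edges, and they show that $\Omega(n/\sqrt m)$ queries are needed when random edges are not provided.

On graphs of maximum degree $\Delta$, the size of a maximum matching can be estimated within $\eps n$ with a number of queries that depends only on $\Delta$ and $\eps$~\cite{NO,YYI}. Ito, Tanigawa and Yoshida~\cite{ITY} extend this to sparsity matroids, which include unions of forests. We use their idea of treating small rigid sets separately in Section~\ref{sec:nogap}.

Closest to our method is the recent work of Cohen and Roghani~\cite{CR}. They obtain $\Delta^{O(1/\eps)}$ queries for bipartite matching by simulating a first-order method with recursive rejection sampling. We follow this plan, and our staged filter in Section~\ref{sec:query} is a variant of their idea of sampling from one iterate by thinning the previous one. Their guarantee concerns the total value of a solution and requires a degree bound. Ours concerns individual vertices and requires none. The main new ingredient is the tail bound of Lemma~\ref{lem:tail}.

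\subsection{Local density in distributed algorithms}

In LOCAL, the vertices exchange messages with their neighbours in synchronous rounds. In CONGEST, each message has $O(\log n)$ bits.

\subparagraph{Related work.}
Chan, Sozio and Sun~\cite{CSS} approximate every local density within $2+\eps$ in $O(\eps^{-1}\log n)$ rounds. For unit weights, the algorithms of~\cite{CHR} achieve $1+\eps$ in $O(\eps^{-2}\log^2n)$ rounds of LOCAL, and deterministically in $\poly(\eps^{-1},\log n)\cdot2^{O(\sqrt{\log n})}$ rounds of CONGEST. Chan and Xue~\cite{CX} obtain multiplicative approximations from proportional response dynamics.

Locally fair orientations were studied earlier by Hajek~\cite{Hajek} in the setting of load balancing. Anantharam and Salez~\cite{AS} prove that the distribution of the loads converges along graph sequences whose local weak limit has finite mean degree. Our results can be read as a quantitative version of this continuity that holds uniformly over all graphs.

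\section{Results and organisation}

All our algorithms run one process. Its parameters, which we have not optimised, are
\[
\theta=\frac\eps8,\qquad \gamma=\frac\theta{1000},\qquad \eta=\frac1{20},\qquad
K=\Bigl\lceil\frac8{\theta^2\delta}\Bigr\rceil,\qquad T=\Bigl\lceil\frac{500\ln K}\gamma\Bigr\rceil .
\]
Thus $T=O(\eps^{-1}\log\frac1{\eps\delta})$. Let $\Pi(a)=\min\{1,a^+\}$ be the projection onto $[0,1]$.

\begin{definition}[Price process]\label{def:process}
Fix a threshold $\tau>0$. A vertex $v$ is \emph{low} if $d(v)\le\tau$, \emph{high} if $d(v)>K\tau$, and \emph{active} otherwise. Each active vertex starts with \emph{price} $p_v^0=0$ and \emph{speed} $y_v^0=1$. At step $t=0,\dots,T-1$, let $q_v^t=p_v^t+\eta y_v^t$. The \emph{share} of an active vertex $v$ in an edge $vu$, and the \emph{load} of $v$, are
\[
x^t_{vu}=\begin{cases}0&u\text{ low},\\ 1/(1+e^{q_v^t-q_u^t})&u\text{ active},\\ 1&u\text{ high},\end{cases}
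\qquad\qquad g_v^t=\frac1\tau\sum_{u}w(vu)\,x^t_{vu}.
\]
Each active vertex obtains an \emph{estimate} $h_v^t\in[0,2]$ of its load and sets
\[
y_v^{t+1}=\Pi(y_v^t+h_v^t-1),\qquad p_v^{t+1}=p_v^t+\eta\,y_v^{t+1}.
\]
The threshold \emph{accepts} the high vertices and the active vertices with $p_v^T\ge\eta T/2$. It \emph{rejects} all other vertices.
\end{definition}

With exact loads, this is a primal--dual iteration of the type studied by Chambolle and Pock~\cite{CP}, with entropic steps on the edges. A vertex with load at least $2$ moves at full speed, so larger loads need not be told apart.

\begin{definition}\label{def:adm}
The \emph{error} $\zeta_v^t$ is $0$ if $g_v^t\ge2$ and $h_v^t=2$. Otherwise it is $|g_v^t-h_v^t|$. The estimates are \emph{admissible} if every $\zeta_v^t$ has expectation at most $\gamma$, conditioned on all estimates from the steps before $t$.
\end{definition}

We use the thresholds $(1+\theta)^j$ for $j\in\mathbb Z$. We let $\hat\rho(v)$ be \emph{the smallest threshold that rejects $v$}, and $\hat\rho(v)=0$ if $v$ is isolated. A vertex is active only when $d(v)/K\le\tau<d(v)$. So its value is determined by its degree and by at most
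\[
J:=1+2\theta^{-1}\ln K\le 2K/\theta
\]
of the processes.

\renewcommand\thesubsubsection{\thesection.\Alph{subsubsection}}
\subsubsection{Conceptual results for local density}
Section~\ref{sec:concept} proves that any admissible implementation is correct.

\begin{restatable}{theorem}{thmprocess}\label{thm:process}
Let $G$ be any weighted graph. If the estimates are admissible at every threshold, then $\hat\rho$ solves Problem~\ref{prob}.
\end{restatable}

\subsubsection{Results for sublinear algorithms}
In Section~\ref{sec:query} we construct admissible estimates from few queries.

\begin{restatable}{theorem}{thmquery}\label{thm:query}
Problem~\ref{prob} can be solved on all weighted graphs by a randomised algorithm that, given a vertex $v$, computes $\hat\rho(v)$ with $(\eps\delta)^{-O(\eps^{-1}\log\eps^{-1})}$ degree and neighbour queries in the worst case.
\end{restatable}

\subsubsection{Results in LOCAL and CONGEST}
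Section~\ref{sec:local} gives upper and lower bounds on the number of rounds.

\begin{restatable}{theorem}{thmlocal}\label{thm:local}
Problem~\ref{prob} can be solved deterministically on all weighted graphs in $O(\eps^{-1}\log\frac1{\eps\delta})$ rounds of LOCAL. The vertices need no identifiers and know only $\eps$, $\delta$ and the weights of their edges. After one exchange of degrees, all messages have $O(\eps^{-1}\log^2\frac1{\eps\delta})$ bits.
\end{restatable}

For unit weights and constant $\eps$ and $\delta$, this is a constant-round CONGEST algorithm.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
Let $\eps\le\frac1{10}$ and $\delta\le\frac1{40}$. Every randomised LOCAL algorithm for Problem~\ref{prob} needs $\Omega(\eps^{-1}\log\frac1\delta)$ rounds, even on unit-weight planar graphs with maximum degree $4$ and $\Theta(\frac1{\eps\delta})$ vertices.
\end{restatable}

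\subsubsection{Results in property testing}
In Section~\ref{sec:test}, $G$ is a simple unit-weight graph with $m\ge1$, and $\alpha\ge1$ is an integer. The algorithms of the next two theorems draw $O(\delta^{-2})$ uniformly random edges and succeed with probability at least $0.9$.

\begin{restatable}{theorem}{thmtest}\label{thm:test}
Let $\alpha'=\lceil(1+\eps)\alpha+\frac12\rceil$. With $(\eps\delta)^{-O(\eps^{-1}\log\eps^{-1})}$ queries, one can compute a number $Y$ with
\[
\dist_{\alpha'}(G)/m-\delta\le Y\le\dist_\alpha(G)/m+\delta .
\]
\end{restatable}

\begin{restatable}{theorem}{thmnogap}\label{thm:nogap}
With $\exp(O(\delta^{-1}\log^2\delta^{-1}))$ queries, one can estimate $\dist_\alpha(G)/m$ within an additive error $\delta$. The bound does not depend on $\alpha$.
\end{restatable}

In the original setting of~\cite{ELR}, the vertex set is known but random edges are not provided. There we obtain the following.

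\begin{restatable}{corollary}{corelr}\label{cor:elr}
Graphs that are $\delta$-close to arboricity $\alpha$ can be distinguished, with probability at least $2/3$, from graphs that are $20\delta$-far from arboricity $2\alpha$, using $\tilde O(n/(\delta\sqrt m))+\poly(1/\delta)$ queries in expectation.
\end{restatable}

\section{Conceptual results for local density}\label{sec:concept}

In Sections~\ref{sec:tail} and~\ref{sec:one} we fix a threshold $\tau$ with admissible estimates and let $A$ be its set of active vertices. We divide all weights by $\tau$, so that $\tau=1$.

Shares change slowly. Indeed, $q_v^t-q_v^{t-1}=\eta(2y_v^t-y_v^{t-1})\in[-\eta,2\eta]$, so a difference $q_v-q_u$ changes by at most $3\eta$ in one step. Since $a\mapsto\ln(1+e^a)$ is $1$-Lipschitz and $e^{3\eta}<2$,
\begin{equation}\label{eq:slow}
\tfrac12x^{t-1}_{vu}\le x^t_{vu}\le2x^{t-1}_{vu},\qquad\text{and hence}\qquad g_v^{t-1}\ge\tfrac12 g_v^t .
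\end{equation}

\subsection{An exponential tail bound}\label{sec:tail}

For $U\subseteq A$ we define two graphs on $U$ by adding loops to $G[U]$. A loop is always carried entirely by its vertex.
\begin{itemize}
\item In $G^+[U]$, every edge from $v\in U$ to a vertex outside $U$ that is not low becomes a loop at $v$.
\item In $G^-[U]$, every edge from $v\in U$ to a high vertex becomes a loop at $v$.
\end{itemize}
Whatever happens outside $U$, the loops of $G^+[U]$ bound the load that enters $U$ from above, and those of $G^-[U]$ bound it from below.

\begin{lemma}\label{lem:tail}
Let $U\subseteq A$ and $\beta=9K\theta^{-1}e^{-\gamma T/100}$.
\begin{enumerate}
\item[(a)] If $G^+[U]$ has a fractional orientation with all out-degrees at most $1-\theta$, then the expected number of accepted vertices in $U$ is at most $\beta|U|$.
\item[(b)] If $G^-[U]$ has a fractional orientation with all out-degrees at least $1+\theta$, then the expected number of rejected vertices in $U$ is at most $\beta|U|$.
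\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) the prices should stay small, and in case (b) they should grow at nearly full speed. We treat both cases at once by measuring the deviation from this behaviour:
\[
\begin{array}{llll}
\text{(a)}\quad \sigma=+1, & F=E(G^+[U]), & \bar p^t=p^t, & \bar y^t=y^t;\\[2pt]
\text{(b)}\quad \sigma=-1, & F=E(G^-[U]), & \bar p^t=\eta t-p^t, & \bar y^t=1-y^t.
\end{array}
\]
Let $\bar q^t=\bar p^t+\eta\bar y^t$. In both cases $\bar p^0=0$ and
\[
\bar y_v^{t+1}=\Pi\bigl(\bar y_v^t+\sigma(h_v^t-1)\bigr),\qquad \bar p_v^{t+1}=\bar p_v^t+\eta\bar y_v^{t+1}.
\]
Every vertex that we have to count satisfies $\bar p_v^T\ge\eta T/2$.

For $z\in\mathbb R^U$ and $e\in F$, define
\[
\mu_e(z)=-\sigma\ln\sum_{v\in e}e^{-\sigma z_v},
\]
where the sum has a single term if $e$ is a loop. This is a soft minimum in case (a) and a soft maximum in case (b); in particular $\sigma(z_v-\mu_e(z))\ge0$ for $v\in e$. The partial derivatives $\partial_v\mu_e(z)=e^{-|z_v-\mu_e(z)|}$, for $v\in e$, are positive and sum to $1$. At $z=\bar q^t$ they are the shares of step $t$, with share $1$ for a loop. We denote them by $x^t_{e,v}$.

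Let $\ell_v^t=\sum_{e\in F:\,v\in e}w(e)x^t_{e,v}$. By the choice of the loops,
\begin{equation}\label{eq:ell}
\sigma g_v^t\le\sigma\ell_v^t\qquad\text{and}\qquad \ell_v^t\le g_v^t+1.
\end{equation}
In case (a), the second inequality holds because the assumed orientation forces the loops at $v$ to have total weight below $1$.

\smallskip\noindent\emph{The potential.}
Let $\omega_v^t=e^{\gamma\bar p_v^t}$ and $\omega_e^t=e^{\gamma\mu_e(\bar p^t)}$, and define
\[
M_t=\sum_{v\in U}\omega_v^t,\qquad W_t=\sum_{e\in F}w(e)\,\omega_e^t,\qquad
\Phi_t=\frac\sigma\gamma(M_t-W_t)+\frac\eta2\sum_{v\in U}\omega_v^t(\bar y_v^t)^2 .
\]
Split each weight $w(e)$ according to the assumed orientation. In case (a) we have $\omega_e^t\le\omega_v^t$ for $v\in e$, so $W_t\le(1-\theta)M_t$. In case (b) we have $\omega_e^t\ge\omega_v^t$, so $W_t\ge(1+\theta)M_t$. With $Z_t=M_t+W_t$, both cases give
\begin{equation}\label{eq:coercive}
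\Phi_t\ge\frac\theta{3\gamma}Z_t .
\end{equation}
We now bound the growth of $\Phi$ in step $t$. We drop the index $t$, mark time $t+1$ by a prime, and write $\Delta=\bar y'-\bar y$. Then $\bar p'-\bar p=\eta\bar y'$ and $\bar p'-\bar q=\eta\Delta$.

\smallskip\noindent\emph{Linearising the exponentials.}
Each $\bar p_v$ and each $\mu_e(\bar p)$ changes by at most $\eta$, and $|e^a-1-a|\le a^2$ for $|a|\le1$. With $f_e=-\sigma\mu_e$, this gives
\begin{equation}\label{eq:lin}
\frac\sigma\gamma\bigl((M'-W')-(M-W)\bigr)\le\sigma\eta\sum_v\omega_v\bar y_v'+\sum_ew(e)\,\omega_e\bigl(f_e(\bar p')-f_e(\bar p)\bigr)+\gamma Z .
\end{equation}

\smallskip\noindent\emph{One edge.}
The function $f_e$ is a log-sum-exp function, with gradient $(-\sigma x_{e,v})_{v\in e}$ at $\bar q$. Its second derivative at $z$ in direction $a$ is the variance of $a$ under the distribution $\nabla\mu_e(z)$. So it lies between $0$ and $\sum_{v\in e}\partial_v\mu_e(z)a_v^2$. On the segment from $\bar q$ to $\bar p'$ we have $\partial_v\mu_e\le e^{2\eta}x_{e,v}\le2x_{e,v}$. We expand around $\bar q$, bounding $f_e(\bar p')$ from above by Taylor's theorem and $f_e(\bar p)$ from below by convexity:
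\begin{equation}\label{eq:edge}
f_e(\bar p')-f_e(\bar p)\le\sum_{v\in e}x_{e,v}\bigl(-\sigma\eta\bar y_v'+\eta^2\Delta_v^2\bigr).
\end{equation}

\smallskip\noindent\emph{Moving the weights to the vertices.}
The weights $\omega_e$ and $\omega_v$ can be far apart, but only when the share of $v$ is tiny. Let $v\in e$ and $a=|\bar p_v-\mu_e(\bar p)|$. Both $\bar q_v-\bar p_v$ and $\mu_e(\bar q)-\mu_e(\bar p)$ lie in $[0,\eta]$, so $x_{e,v}\le e^{\eta-a}$. Hence
\[
x_{e,v}\,|\omega_v-\omega_e|\le e^{\eta-a}\,\omega_e\,(e^{\gamma a}-1)\le\gamma\omega_e\cdot e^\eta a e^{-a/2}\le\gamma\omega_e .
\]
The bracket in \eqref{eq:edge} has absolute value at most $2\eta$. So, after substituting \eqref{eq:edge} into \eqref{eq:lin}, we may replace every $\omega_ex_{e,v}$ by $\omega_vx_{e,v}$ at a total cost of $4\eta\gamma W\le\gamma Z$. The terms at $v$ then sum to $\omega_v(\sigma\eta\bar y_v'(1-\ell_v)+\eta^2\ell_v\Delta_v^2)$, and \eqref{eq:ell} yields
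\begin{equation}\label{eq:pos}
\frac\sigma\gamma\bigl((M'-W')-(M-W)\bigr)\le\eta\sum_v\omega_v\Bigl(\sigma\bar y_v'(1-g_v)+\eta(g_v+1)\Delta_v^2\Bigr)+2\gamma Z .
\end{equation}

\smallskip\noindent\emph{The speeds.}
The number $\bar y_v'$ is the projection of $\bar y_v+\sigma(h_v-1)$ onto an interval that contains $0$. Therefore $\bar y_v'\Delta_v\le\sigma\bar y_v'(h_v-1)$. Also $\frac12((\bar y_v')^2-\bar y_v^2)=\bar y_v'\Delta_v-\frac12\Delta_v^2$, and $\omega_v'\le(1+\gamma)\omega_v$. So the last term of $\Phi$ grows by at most
\[
\eta\sum_v\omega_v\Bigl(\sigma\bar y_v'(h_v-1)-\tfrac12\Delta_v^2\Bigr)+\gamma Z .
\]
Adding this to \eqref{eq:pos}, we obtain
\begin{equation}\label{eq:step}
\Phi'-\Phi\le\eta\sum_v\omega_v\Bigl(\sigma\bar y_v'(h_v-g_v)+\bigl(\eta(g_v+1)-\tfrac12\bigr)\Delta_v^2\Bigr)+3\gamma Z .
\end{equation}

\smallskip\noindent\emph{Only errors remain.}
The first term in the bracket is at most $\zeta_v^t$. This is clear unless $g_v\ge2=h_v$. In that event the term is not positive in case (a), and in case (b) it vanishes because $y_v'=1$.

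The second term is at most $\zeta_v^t+\zeta_v^{t-1}$, where $\zeta_v^{-1}=0$. It is positive only if $g_v>9$ and $\Delta_v\ne0$, and then it is at most $g_v/20$. Since $\Delta_v\neq0$, one of $y_v^t$ and $y_v^{t+1}$ is below $1$. The initial speed is $1$, and an estimate of $2$ results in speed $1$. So either $h_v^t<2$, or $t\ge1$ and $h_v^{t-1}<2$. By \eqref{eq:slow}, the corresponding error is at least $g_v/2-2\ge g_v/20$.

\smallskip\noindent\emph{Conclusion.}
The weight $\omega_v^t$ is determined by the estimates before step $t$, and $\omega_v^{t-1}\le\omega_v^t\le2\omega_v^{t-1}$. Admissibility gives $\E[\omega_v^t\zeta_v^t]\le\gamma\,\E\omega_v^t$ and $\E[\omega_v^t\zeta_v^{t-1}]\le2\gamma\,\E\omega_v^t$. By \eqref{eq:step} and \eqref{eq:coercive},
\[
\E\Phi_{t+1}\le\E\Phi_t+(3+4\eta)\gamma\,\E Z_t\le(1+12\gamma^2/\theta)\,\E\Phi_t .
\]
Active vertices have degree at most $K$, so $W_0\le2K|U|$ and $\Phi_0\le3K|U|/\gamma$. Each vertex that we have to count contributes at least $e^{\gamma\eta T/2}$ to $Z_T$. By \eqref{eq:coercive}, their expected number is at most
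\[
e^{-\gamma\eta T/2}\cdot\frac{3\gamma}\theta\cdot e^{12\gamma^2T/\theta}\cdot\frac{3K|U|}\gamma
=\frac{9K|U|}\theta\,e^{-\gamma T(0.025-0.012)}\le\beta|U|. \qedhere
\]
\end{proof}

\subsection{One threshold}\label{sec:one}

Call $v$ \emph{dense} if $\rho^*(v)\ge(1+\theta)\tau$, and \emph{sparse} if $\rho^*(v)\le(1-2\theta)\tau$. Let $B$ be the set of vertices that are both sparse and high. The process accepts these vertices wrongly, and it also pushes their load to their neighbours. We show that this damage does not spread far.

\begin{lemma}\label{lem:one}
Every rejected dense vertex is active, and the expected number of such vertices is at most $\beta|A|$. The expected number of accepted sparse vertices is at most $\beta|A|+|B|/\theta$.
\end{lemma}

\begin{proof}
\emph{Dense vertices.} By (F1), no dense vertex is low. High vertices are accepted. Let $U$ be the set of active dense vertices. If $v\in U$ carries part of an edge $vu$ in the fair orientation, then $u$ is dense, so $u$ is high or belongs to $U$. Hence the fair orientation gives an orientation of $G^-[U]$ with all out-degrees at least $1+\theta$. Lemma~\ref{lem:tail}(b) applies.

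\emph{Sparse vertices.} Let $S$ be the set of active sparse vertices. For $X\subseteq S$, let $c(X)$ be the weight of the edges that meet $X$ and have no low endpoint. Choose $U\subseteq S$ to maximise $(1-\theta)|U|-c(U)$.

For $X\subseteq U$, the edges and loops of $G^+[U]$ that lie inside $X$ have weight $c(U)-c(U\setminus X)$. By the choice of $U$, this is at most $(1-\theta)|X|$. By the max-flow min-cut theorem, $G^+[U]$ has a fractional orientation with all out-degrees at most $1-\theta$. So Lemma~\ref{lem:tail}(a) applies to $U$.

It remains to bound the size of $R=S\setminus U$. By the choice of $U$ we have $c(S)-c(U)\ge(1-\theta)|R|$. The left side is the weight of the edges that meet $R$ and avoid both $U$ and the low vertices. By (F2), the fair orientation assigns each of these edges to its sparse endpoints, which lie in $R\cup B$. Therefore
\[
(1-\theta)|R|\le(1-2\theta)(|R|+|B|),
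\]
and so $|R|+|B|\le|B|/\theta$. Every accepted sparse vertex lies in $U$, $R$ or $B$.
\end{proof}

\subsection{All thresholds}

We return to the original weights and write $A_\tau$ and $B_\tau$ for the sets above. The number of relevant thresholds is unbounded, so a union bound is not enough. We show that the errors are summable.

\thmprocess*

\begin{proof}
Let $N_\tau$ be the set of rejected dense vertices and $P_\tau$ the set of accepted sparse vertices at threshold $\tau$. Isolated vertices are never bad, so we ignore them.

If $\hat\rho(v)<\rho^*(v)/(1+\eps)$, we say that $v$ is \emph{underestimated}. Then $v\in N_\tau$ for $\tau=\hat\rho(v)$. If $\hat\rho(v)>(1+\eps)\rho^*(v)$, we say that $v$ is \emph{overestimated}. In that case, let $\tau$ be the smallest threshold at which $v$ is sparse. Then $\tau\le\frac{1+\theta}{1-2\theta}\rho^*(v)\le(1+\eps)\rho^*(v)<\hat\rho(v)$, so $v\in P_\tau$.

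Each vertex $v$ is active at no more than $J$ thresholds, and all of them are below $d(v)$. Thus
\[
\sum_\tau|A_\tau|\le Jn\qquad\text{and}\qquad\sum_\tau\tau|A_\tau|\le2Jm .
\]
By (F2) we have $K\tau|B_\tau|\le2\sum_{v:\,\rho^*(v)\le\tau}\rho^*(v)$. Also, $v\in B_\tau$ implies $\tau<d(v)/K$. Since $\sum_{j\ge0}(1+\theta)^{-j}\le2/\theta$, we get
\[
\sum_\tau|B_\tau|\le\frac2K\sum_v\ \sum_{\tau\ge\rho^*(v)}\frac{\rho^*(v)}\tau\le\frac{4n}{K\theta}
\qquad\text{and}\qquad
\sum_\tau\tau|B_\tau|\le\sum_v\ \sum_{\tau<d(v)/K}\tau\le\frac{4m}{K\theta}.
\]

\emph{Bad vertices.} By Lemma~\ref{lem:one}, their expected number is at most
\[
\sum_\tau\E\bigl[|N_\tau|+|P_\tau|\bigr]\le\Bigl(2\beta J+\frac4{K\theta^2}\Bigr)n .
\]

\emph{Bad edges.} If $\hat\rho(e)$ is too small, then an endpoint of $e$ is underestimated. Vertices of $N_\tau$ have degree at most $K\tau$, so such edges have total weight at most $\sum_\tau K\tau|N_\tau|$. If $\hat\rho(e)$ is too large, then every endpoint that carries part of $e$ in the fair orientation is overestimated. Vertices of $P_\tau$ carry weight at most $\tau$, so such edges have total weight at most $\sum_\tau\tau|P_\tau|$. By Lemma~\ref{lem:one}, the expected weight of the bad edges is at most
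\[
\Bigl(4K\beta J+\frac4{K\theta^2}\Bigr)m .
\]

Finally, $4/(K\theta^2)\le\delta/2$. Moreover $\beta\le9\theta^{-1}K^{-4}$ and $J\le2K/\theta$, so $4K\beta J\le72/(K^2\theta^2)\le9\delta/K\le\delta/2$.
\end{proof}

\section{Results for sublinear algorithms}\label{sec:query}

An active vertex can have degree $K\tau$ while its load is about $1$. To estimate this load we have to sample about $K$ neighbours. Computing the current price of each of them recursively would cost $K^{\Theta(T)}$ queries, which is quasi-polynomial in $1/\delta$. However, by \eqref{eq:slow} a neighbour that matters now also mattered, up to a factor $2$, one step earlier. So we can discard most samples by looking at early prices, which are cheap.

\thmquery*

\begin{proof}
Let $k=\lceil16/\gamma^2\rceil$. Fix a threshold $\tau$, an active vertex $v$ and a step $t$, and put $\lambda=d(v)/(K\tau)\le1$. To the triple $(\tau,v,t)$ we attach its own sequence of $Kk$ independent \emph{samples} $(u,\xi)$. Here $u$ is the answer to a neighbour query at $v$, and $\xi$ is uniform in $[0,1]$. A sample \emph{succeeds} if $\xi<\lambda x^t_{vu}$.

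\smallskip\noindent\emph{The estimate.}
We compute $h_v^t$ by processing the samples in order.
\begin{enumerate}
\item A sample $(u,\xi)$ passes through the stages $r=0,\dots,t$. At stage $r$ we compute $x^r_{vu}$, and we discard the sample if $\xi\ge2^{t-r}\lambda x^r_{vu}$.
\item As soon as $2k$ samples have passed all stages, we stop and set $h_v^t=2$.
\item If, for some $r\ge1$, more than $k^28^{t-r}$ samples are about to enter stage $r$, we \emph{abort} and set $h_v^t=2$.
\item If the samples run out, then $h_v^t$ is the number that passed all stages, divided by $k$.
\end{enumerate}
By \eqref{eq:slow} we have $x^t_{vu}\le2^{t-r}x^r_{vu}$. So a sample passes all stages exactly when it succeeds. These rules define one run of the price process on the whole graph, by induction on $t$. The algorithm evaluates only the part that it needs, and it remembers every sample that it has drawn.

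\smallskip\noindent\emph{Admissibility.}
Condition on all samples of the steps before $t$. This fixes the shares $x^r$ for $r\le t$ and the load $g=g_v^t$. Each sample succeeds with probability $\pi=g/K$.

First ignore rule 3. Then $h_v^t=\min\{X/k,2\}$, where $X$ is binomial with mean $kg$ and variance at most $kg$. If $g\le4$, then $\zeta_v^t\le|X/k-g|$, which has expectation at most $2/\sqrt k\le\gamma/2$. If $g>4$, then Chebyshev's inequality gives
\[
\E\zeta_v^t\le g\Pr[X<2k]\le g\cdot\frac{kg}{(kg/2)^2}=\frac4k\le\frac\gamma2 .
\]
Still ignoring rule 3, let $\nu$ be the number of samples processed. By Wald's identity, $\pi\,\E\nu$ is the expected number of successes among them, so $\pi\,\E\nu\le2k$. A sample enters stage $r\ge1$ only if
\[
\xi<2^{t-r+1}\lambda x^{r-1}_{vu}\le4^{t-r+1}\lambda x^t_{vu},
\]
which has probability at most $4^{t-r+1}\pi$. By Wald's identity again, the expected number of samples that enter stage $r$ is at most $8k\,4^{t-r}$. By Markov's inequality, rule 3 applies with probability at most $\sum_{r\le t}(8/k)2^{r-t}\le16/k\le\gamma/4$. After an abort the error is at most $2$. In total $\E\zeta_v^t\le\gamma$, and Theorem~\ref{thm:process} applies.

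\smallskip\noindent\emph{Queries.}
Let $C_t$ be the worst-case number of queries that we use to compute all prices and speeds of one active vertex up to time $t$, given its degree. Then $C_0=0$. Stage $0$ costs one neighbour query and one degree query per sample. Stage $r\ge1$ costs at most $C_r$ per sample. By rule 3,
\[
C_{t+1}\le C_t+2Kk+\sum_{r=1}^tk^28^{t-r}C_r .
\]
Since $4k^2\ge16$, induction gives $C_t\le2Kk(4k^2)^t$. Computing $\hat\rho(v)$ takes at most $1+JC_T$ queries. As $k=O(\eps^{-2})$ and $T=O(\eps^{-1}\log\frac1{\eps\delta})$, this is $(\eps\delta)^{-O(\eps^{-1}\log\eps^{-1})}$.
\end{proof}

For unit weights, the samples can be read from a shared random string. Separate calls then answer according to a single function $\hat\rho$ without communicating, as in a local computation algorithm.

A polynomial dependence on $1/\delta$ cannot be avoided. Let $\eps\le1/5$, and consider a star on $n=\lfloor1/(4\delta)\rfloor\ge4$ vertices, with or without a triangle on three random leaves. The centre has local density $3/2$ with the triangle and less than $1$ without it. In both cases it must be answered correctly with probability at least $3/4$. The algorithm sees no difference until it queries one of the three leaves, so it needs $\Omega(1/\delta)$ queries.

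\section{Results in LOCAL and CONGEST}\label{sec:local}

\thmlocal*

\begin{proof}
After exchanging degrees, each vertex knows at which thresholds each neighbour is low, active or high. We run all processes in parallel, one step per round. The estimate $h_v^t$ is $\min\{g_v^t,2\}$, rounded down to a multiple of $1/\lceil1/\gamma\rceil$. Its error is at most $\gamma$, so Theorem~\ref{thm:process} applies. Nothing is random, so the bounds of Problem~\ref{prob} hold with certainty.

Every speed is a multiple of $1/\lceil1/\gamma\rceil$ and has $O(\log\eps^{-1})$ bits. In each round, a vertex sends its speeds for the at most $J$ thresholds at which it is active. From these its neighbours recover its prices.
\end{proof}

\thmlower*

\begin{proof}
Let $\ell=\lfloor1/(10\eps)\rfloor$ and $a=\lceil\log_2(1/\delta)\rceil$. Take a complete binary tree of depth $a$, replace each edge by a path of $\ell$ edges, and attach three new neighbours to each leaf. Call this tree $H$. Let $H'$ be obtained from $H$ by turning each of the new triples into a triangle. Both graphs are planar, have maximum degree $4$, and have $n$ vertices with $2^a\ell\le n\le5\cdot2^a\ell$.

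In $H$, all local densities are below $1$. We orient $H'$ as follows. In each copy of $K_4$ we split the edges evenly. On each path, the upper endpoint of the $i$-th edge from the top carries $\frac23+\frac{i-1}{3\ell}$. Then the inner vertices of the paths have out-degree $1+\frac1{3\ell}$, and all other vertices have out-degree at least $\frac43$. So every vertex set $S$ meets at least $(1+\frac1{3\ell})|S|$ edges. Applying (F2) to the vertices of minimum local density shows that all local densities in $H'$ are at least $1+\frac1{3\ell}>(1+\eps)^2$. Hence no output is correct in both graphs.

Suppose that an algorithm stops after $r$ rounds, and let $b=\lfloor r/\ell\rfloor+1$. Run it on both graphs with the same identifiers and random bits. If $b<a$, then at least $2^{a-b}\ell\ge2^{-b}n/5$ vertices have depth at most $(a-b)\ell$. Each of them gives the same output in both runs, and so it is bad in at least one. Thus $2^{-b}/5\le2\delta$. This inequality also holds if $b\ge a$. It follows that $r\ge\ell(b-1)\ge\ell\log_2\frac1{20\delta}$.
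\end{proof}

If the vertices know $n$, they can take $\delta=1/(2n)$ in Theorem~\ref{thm:local}, and then no vertex is bad. This takes $O(\eps^{-1}\log n)$ rounds; for $\eps<1/n$, each vertex simply collects its component. For this task, Theorem~\ref{thm:lower} gives a lower bound of $\Omega(\eps^{-1}\log(\eps n))$.

\section{Results in property testing}\label{sec:test}

For $\emptyset\neq S\subseteq V$, define the \emph{surplus} $\sur_\alpha(S)=e(S)-\alpha(|S|-1)$. The rank formula for a union of $\alpha$ graphic matroids~\cite[Chapter~51]{Schrijver} states that
\begin{equation}\label{eq:nw}
\dist_\alpha(G)=\max_{\mathcal P}\sum_{S\in\mathcal P}\sur_\alpha(S),
\end{equation}
where $\mathcal P$ ranges over the partitions of $V$. We compare this with the excess. By (F3), the excess is a sum over the edges of a function of their local densities.

\subsection{Polynomial dependence on the distance}

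\thmtest*

\begin{proof}
By \eqref{eq:nw}, $\ex_\alpha(G)\le\dist_\alpha(G)$. Since $G$ is simple, a set $S$ with $\sur_{\alpha'}(S)>0$ has more than $2\alpha'$ vertices, so $\alpha'(|S|-1)\ge(\alpha'-\frac12)|S|\ge(1+\eps)\alpha|S|$. Taking the union of the parts with positive surplus in \eqref{eq:nw} gives $\dist_{\alpha'}(G)\le\ex_{(1+\eps)\alpha}(G)$.

Draw a random edge $e$ and compute $\hat\rho(e)$ by Theorem~\ref{thm:query}, with parameters $\eps/3$ and $\delta/2$. Let $X=(1-(1+\eps/3)\alpha/\hat\rho(e))^+\in[0,1]$. The edge is bad with probability at most $\delta/2$. If it is not bad, then
\[
\bigl(1-(1+\eps)\alpha/\rho^*(e)\bigr)^+\le X\le\bigl(1-\alpha/\rho^*(e)\bigr)^+ .
\]
By (F3) and the first paragraph,
\begin{equation}\label{eq:mean}
\dist_{\alpha'}(G)/m-\delta/2\le\E X\le\dist_\alpha(G)/m+\delta/2 .
\end{equation}
Let $Y$ be the average of $O(\delta^{-2})$ independent copies of $X$, and apply Hoeffding's inequality.
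\end{proof}

\corelr*

\begin{proof}
Take $\eps=1/2$, so that $\alpha'\le2\alpha$. Eden and Rosenbaum~\cite{ER} show how to draw an edge with $\tilde O(n/\sqrt m)$ expected queries, such that each edge has probability between $\frac1{2m}$ and $\frac3{2m}$. Use this distribution to draw $X$. By \eqref{eq:mean}, the mean of $X$ is at most $3\delta$ in the first case and at least $9\delta$ in the second. By the Chernoff bound, $O(1/\delta)$ copies of $X$ distinguish the two cases.
\end{proof}

\subsection{Removing the gap in the arboricity}\label{sec:nogap}

Formula \eqref{eq:nw} differs from the excess by an amount $\alpha$ for each non-trivial part. This matters only for small parts, and we can find those by brute force.

\thmnogap*

\begin{proof}
Call a non-empty set $S$ \emph{rigid} if every partition of $S$ into $j$ parts has at least $\alpha(j-1)$ edges between different parts. A rigid set is connected and has non-negative surplus.

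Let $\mathcal P$ attain the maximum in \eqref{eq:nw} with as few parts as possible. Every part is rigid, since otherwise we could refine it and increase the sum. Every rigid set lies inside one part, since otherwise we could merge the parts that it meets without decreasing the sum. Applying these two facts to $G[S\cup S']$ shows that the union of two intersecting rigid sets $S$ and $S'$ is rigid.

\smallskip\noindent\emph{Blocks.}
Let $s=\lceil12/\delta\rceil$, and call a vertex \emph{light} if its degree is at most $\alpha s$. A \emph{block} is a rigid set of at most $s$ light vertices that is not properly contained in a rigid set of at most $2s$ light vertices. By the previous paragraph, distinct blocks are disjoint and each block lies inside a part of $\mathcal P$. Moreover, every part that consists of at most $s$ light vertices is a block.

Let $G'$ be the weighted graph obtained by contracting every block and deleting the edges inside blocks. Let $\Sigma$ be the total surplus of the blocks. We claim that
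\begin{equation}\label{eq:blocks}
\Sigma+\ex_\alpha(G')\le\dist_\alpha(G)\le\Sigma+\ex_\alpha(G')+\delta m/4 .
\end{equation}
For a non-empty set $X\subseteq V(G')$ with preimage $\tilde X\subseteq V$, we have
\[
\sur_\alpha(\tilde X)=e_{G'}(X)-\alpha|X|+\alpha+\sum_{\text{blocks }S\subseteq\tilde X}\sur_\alpha(S).
\]
For the first inequality of \eqref{eq:blocks}, let $X$ attain $\ex_\alpha(G')$. Use in \eqref{eq:nw} the partition that consists of $\tilde X$ (if it is not empty), the blocks outside $\tilde X$, and singletons.

For the second, let $j$ be the number of parts of $\mathcal P$ that are neither blocks nor singletons. Their images in $G'$ are disjoint, so the identity above gives $\dist_\alpha(G)\le\Sigma+\ex_\alpha(G')+\alpha j$. Each of these parts contains a vertex that is not light, or it has more than $s$ vertices and hence at least $\alpha s$ edges. Thus $j\le3m/(\alpha s)$ and $\alpha j\le\delta m/4$. This proves \eqref{eq:blocks}.

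\smallskip\noindent\emph{Access to $G'$.}
A rigid set with two or more vertices has at least $2\alpha$ vertices, because $G$ is simple. So if $\alpha>s/2$, then $G'=G$ and $\Sigma=0$. Otherwise, light vertices have degree at most $s^2$. We can then find the block of a vertex, or learn that it has none, by exploring the light vertices to distance $2s$. Hence a degree or neighbour query in $G'$ costs $s^{O(s)}$ queries in $G$.

\smallskip\noindent\emph{The estimate.}
Give an edge of $G$ inside a block $S$ the value $\sur_\alpha(S)/e(S)$. Give every other edge $e$ the value $(1-\alpha/\rho^*(e))^+$, where the local density is taken in $G'$. All values lie in $[0,1]$, and by (F3) they sum to $\Sigma+\ex_\alpha(G')$.

We average the values of $O(\delta^{-2})$ random edges. For each of them, we replace $\rho^*(e)$ by the result $\hat\rho(e)$ of an independent run of Theorem~\ref{thm:query} on $G'$, with both parameters equal to $\delta/4$. The function $z\mapsto(1-\alpha e^{-z})^+$ is $1$-Lipschitz, so this replacement changes the mean by at most $\delta/4+\delta/4$. The sampling error is at most $\delta/4$ with probability at least $0.9$. Together with \eqref{eq:blocks}, the total error is at most $\delta$. The number of queries is $s^{O(s)}\cdot\delta^{-O(\delta^{-1}\log\delta^{-1})}=\exp(O(\delta^{-1}\log^2\delta^{-1}))$.
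\end{proof}

\end{document}
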